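\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\calpha}{C_x^{\alpha/3}C_v^{\alpha}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\title[Time-irregular Schauder estimates by the maximum principle]{Kinetic Schauder estimates with time-irregular coefficients by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior Schauder estimate of Henderson and Wang for kinetic Fokker-Planck equations whose coefficients are H\"older continuous in space and velocity and measurable in time. We convolve the solution with Kolmogorov's constant coefficient kernel and apply the maximum principle to derivatives of the result. The coefficients are never frozen, and no fundamental solution or regularity theory for time-dependent coefficients is needed. The resulting bound is slightly sharper than the original one.
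\end{abstract}

\maketitle

\section{Introduction}

We study the interior regularity of solutions to the kinetic Fokker-Planck equation
\be\label{e.kfp}
	(\partial_t+v\cdot\nabla_x)f=\tr(\bar a(t,x,v)D_v^2f)+\bar c(t,x,v)f+g(t,x,v),
\ee
where $x,v\in\R^d$. Although diffusion acts only in $v$, transport carries its smoothing effect over to $x$, as one sees from Kolmogorov's fundamental solution~\cite{Kolmogorov}. When the coefficients are H\"older continuous in all variables, Schauder estimates for~\eqref{e.kfp} have been proved in several ways~\cite{Manfredini,HS,IM,Loher}.

For parabolic equations, Brandt~\cite{Brandt} and Knerr~\cite{Knerr} showed by the maximum principle that the coefficients need no regularity in time. Henderson and Wang~\cite[Theorem~1.1]{HW} proved the kinetic analogue and applied it to uniqueness for the Landau equation. They report that they could not adapt Brandt's method, and their proof rests instead on a study of the fundamental solution for a measurable matrix $\bar a(t)$.

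The purpose of this note is to prove their Schauder estimate by the maximum principle. The argument is self-contained. Besides calculus, it uses one explicit Gaussian.

\subsection{Schauder estimates}

Let the coefficients be measurable, with $\bar a$ symmetric, and suppose that, for some $\Lambda>1$,
\be\label{e.ellipticity}
	\Lambda^{-1}\Id\leq\bar a\leq\Lambda\Id
	\qquad\text{and}\qquad
	|\bar c|\leq\Lambda.
\ee
By a solution we mean a continuous\footnote{Continuity in $t$ only fixes a representative. By~\eqref{e.kfp}, the integral of $f(t,\cdot)$ against a test function agrees a.e.\ with a Lipschitz function of $t$. Since the functions $f(t,\cdot)$ in Theorem~\ref{t.Schauder} are equicontinuous, $f$ is continuous after a modification on a null set of times.} function that satisfies the equation in the sense of distributions. The cylinders $Q_r$ and the H\"older spaces, which involve no regularity in $t$, are defined in Section~\ref{s.notation}.

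\begin{Theorem}\label{t.Schauder}
Let $\alpha\in(0,1)$, and let $f$ solve~\eqref{e.kfp} in $Q_1$, with coefficients satisfying~\eqref{e.ellipticity}. If $f,D_v^2f,\bar a,\bar c,g\in\calpha(Q_1)$, then
\be\label{e.main}
\begin{split}
	&[f]_{C_x^{(2+\alpha)/3}(Q_{1/2})}+[D_v^2f]_{\calpha(Q_{1/2})}
	+[(\partial_t+v\cdot\nabla_x)f]_{\calpha(Q_{1/2})}\\
	&\qquad\lesssim
	\Big(1+[\bar c]_{\calpha(Q_1)}+[\bar a]_{\calpha(Q_1)}^{1+\frac2\alpha}\Big)\|f\|_{L^\infty(Q_1)}
	+[g]_{\calpha(Q_1)},
\end{split}
\ee
with a constant determined by $d$, $\alpha$, and $\Lambda$.
\end{Theorem}

This contains \cite[Theorem~1.1]{HW}, where the last term carries an additional factor $1+[\bar a]_{\calpha(Q_1)}$ and $|g|\leq\Lambda$ is assumed. We do not revisit the application to the Landau equation; see~\cite{Wang} for a recent, stronger uniqueness theorem.

\subsubsection{Strategy of the proof}

Set $\lambda=1/\Lambda$ and split the diffusion as $\bar a=\lambda\Id+b$, so that $b\geq0$. We obtain all of the smoothing from the first part and use the second only through its sign.

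Let $\gamma_s$ be Kolmogorov's kernel with diffusion $\lambda$, and let $K_s$ be a suitable derivative of it of kinetic order $n$. Given a compactly supported solution $u$, we consider
\[
	w(t)=K_{T-t}*u(t).
\]
The kernel sharpens as $t$ increases, at exactly the rate that cancels $\lambda\Delta_v$. Hence $w$ solves a kinetic equation with diffusion matrix $b(t,x,v)$, up to an error of size $(T-t)^{(\alpha-n)/2}$. The maximum principle allows $b$ to be degenerate and rough in $t$, and it bounds $w$ by the time integral of the error. For $n\geq3$, this gives $|K_s*u|\lesssim s^{(2+\alpha-n)/2}$, which says that $u$ has kinetic regularity of order $2+\alpha$. A cut-off and an interpolation then yield Theorem~\ref{t.Schauder}.

\subsubsection{Related work}

Several proofs of estimates like~\eqref{e.main} are known. Those of Chaudru de Raynal, Honor\'e, and Menozzi~\cite{CHM}, Henderson and Wang~\cite{HW}, Biagi and Bramanti~\cite{BB}, and Lucertini, Pagliarani, and Pascucci~\cite{LPP} estimate the fundamental solution of a time-dependent operator and then perturb. Dong and Yastrzhembskiy~\cite{DY} avoid kernels by Campanato's method, which they base on $L^2$ maximal regularity for the kinetic operator, and then freeze the coefficients. The argument below needs no estimate for a time-dependent model equation beyond the maximum principle, and it has no freezing step. On the other hand, \cite{CHM,BB,LPP,DY} also treat matters that we do not, such as more general operators, solvability, and regularity in time. Dong and Wang~\cite{DW} have shown that the hypothesis of regularity in $x$ cannot be dropped.

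The ideas that we combine have precedents. Applying the maximum principle after adding variables, at the cost of part of the ellipticity, is Brandt's idea~\cite{Brandt}; we use the kernels $K_s$ where he uses finite differences. That a nonnegative diffusion depending only on $t$ can be added without harming Schauder estimates was shown probabilistically by Krylov and Priola~\cite{KP} and, for Kolmogorov operators, by Marino, Menozzi, and Priola~\cite{MMP}. Reading H\"older regularity from the derivatives of a regularization is classical~\cite{Taibleson}, and it underlies the Schauder estimates of Trudinger~\cite{Trudinger} and Lunardi~\cite{Lunardi}. Littlewood-Paley blocks have been combined with commutator bounds and a maximum principle for nonlocal elliptic equations~\cite{LZ}; see~\cite{HWZ} for a Littlewood-Paley approach to nonlocal kinetic equations. The commuting vector field in Section~\ref{s.global} and the absorption argument in Section~\ref{s.local} are standard. We have not found the proof of Proposition~\ref{p.global} in the literature.

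\subsection{Notation and continuity spaces}\label{s.notation}

We write
\[
	z=(x,v),\qquad |z|_*=|x|^{1/3}+|v|,\qquad Y=\partial_t+v\cdot\nabla_x,
\]
and all convolutions are the usual ones in $z\in\R^{2d}$. Our domains are
\[
	Q_r=(-r^2,0]\times B_{r^3}\times B_r
	\qquad\text{and}\qquad
	S=(-1,0]\times\R^{2d}.
\]
If $Q$ is one of these, $\calpha(Q)$ consists of the bounded measurable functions $u$ for which
\[
	[u]_{\alpha,Q}=[u]_{\calpha(Q)}
	:=\sup_{(t,z)\neq(t,z')\in Q}\frac{|u(t,z)-u(t,z')|}{|z-z'|_*^\alpha}
\]
is finite. Similarly, $[u]_{C_x^{(2+\alpha)/3}(Q)}$ is the supremum of $|u(t,x,v)-u(t,x',v)|/|x-x'|^{(2+\alpha)/3}$. In~\cite{HW} only increments of length less than $1/2$ are used; on $Q_r$ with $r\leq1$ this gives equivalent seminorms, as one sees by cutting a segment into four pieces. We abbreviate
\begin{align*}
	\|u\|_{\alpha,Q}&=\|u\|_{L^\infty(Q)}+[u]_{\alpha,Q},\\
	[u]_{2+\alpha,Q}&=[u]_{C_x^{(2+\alpha)/3}(Q)}+[D_v^2u]_{\alpha,Q},\\
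	N(u;Q)&=\|u\|_{\alpha,Q}+\|\nabla_vu\|_{\alpha,Q}+\|D_v^2u\|_{L^\infty(Q)},
\end{align*}
and omit $Q$ when $Q=S$. The constants $C$, and those implied by $\lesssim$, depend only on $d$, $\alpha$, $\Lambda$, and the order of any derivative being estimated.

\section{The Schauder estimates}\label{s.Schauder}

We first estimate compactly supported solutions (Section~\ref{s.global}) and then localize (Section~\ref{s.local}). Two calculus lemmas are proved in Section~\ref{s.technical}.

\subsection{The first step: compactly supported solutions}\label{s.global}

With $\lambda=1/\Lambda$ and $s>0$, let
\be\label{e.gamma}
	\gamma_s(x,v)=\Big(\frac{\sqrt3}{2\pi\lambda s^2}\Big)^d
	\exp\Big\{-\frac{|v|^2}{4\lambda s}-\frac{3|x+sv/2|^2}{\lambda s^3}\Big\}.
\ee
This is Kolmogorov's kernel, reflected in $x$. It is a probability density that concentrates at the origin as $s\to0$. We differentiate it with $\partial_s$, $\nabla_x$, and the vector field
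\[
	X=\nabla_v-s\nabla_x.
\]

\begin{Lemma}\label{l.kernel}
Let $K_s=X^\kappa\partial_x^\beta\partial_s^j\gamma_s$, where $\kappa,\beta$ are multi-indices and $n:=|\kappa|+3|\beta|+2j\geq1$. Then $K_s$ is a Schwartz function,
\be\label{e.K_equation}
	\partial_sK_s=v\cdot\nabla_xK_s+\lambda\Delta_vK_s,
\ee
and
\be\label{e.K_moments}
	\int K_s\,dz=0,
	\qquad
	\int|K_s(z)|\,|z|_*^\alpha\,dz\lesssim s^{\frac{\alpha-n}2}.
\ee
\end{Lemma}

The next proposition is the core of the proof. It applies directly to variable coefficients, with no smallness condition.

\begin{Proposition}\label{p.global}
Let $\bar a$ satisfy~\eqref{e.ellipticity} on $S$, and let $u$ be a solution of
\be\label{e.u}
	Yu=\tr(\bar aD_v^2u)+h
\ee
with compact support in $S$. If $u,D_v^2u,\bar a,h\in\calpha(S)$, then
\[
	[u]_{2+\alpha}\lesssim M:=[h]_\alpha+[\bar a]_\alpha\|D_v^2u\|_{L^\infty}.
\]
\end{Proposition}

\begin{proof}
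Set $b=\bar a-\lambda\Id\geq0$ and $U(t,s,\cdot)=\gamma_s*u(t)$. In the first two steps we show that
\be\label{e.U}
	|\partial_v^\kappa\partial_x^\beta\partial_s^jU|\lesssim Ms^{\frac{2+\alpha-n}2}
	\qquad\text{whenever } n=|\kappa|+3|\beta|+2j\geq3.
\ee
In the third we deduce the proposition.

\smallskip\noindent
{\bf Step 1: an equation for the regularized solution.}
Take $K$ as in Lemma~\ref{l.kernel} with $n\geq3$. Fix $t_1\in(-1,0]$ and $s_1>0$, put $T=t_1+s_1$, and define
\[
	w(t,\cdot)=K_{T-t}*u(t)\qquad\text{for }-1<t\leq t_1.
\]
Since $u$ is continuous and compactly supported, $w$ and its $z$-derivatives are continuous in $(t,z)$. Moreover, $w$ vanishes for $t$ near $-1$ and tends to zero as $|z|\to\infty$, uniformly in $t$.

Fix $z$ and write $K=K_{T-t}$. Testing~\eqref{e.u} against $K_{T-t}(z-\cdot)$ shows that $w(\cdot,z)$ is Lipschitz and that, for a.e.\ $t$,
\[
	\partial_tw=K*\big(\tr(\bar aD_v^2u)+h-v\cdot\nabla_xu\big)-(\partial_sK)*u.
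\]
Writing $v=(v-v')+v'$ inside the convolution gives
\[
	v\cdot\nabla_xw=K*(v\cdot\nabla_xu)+(v\cdot\nabla_xK)*u.
\]
We add these identities and use~\eqref{e.K_equation} to find
\be\label{e.w}
	Yw=K*\big(\tr(bD_v^2u)+h\big)=\tr\big(b(t,z)D_v^2w\big)+\mathcal E.
\ee
Because $D_v^2w=K*D_v^2u$ and $K$ has mean zero, the error is
\[
	\mathcal E(t,z)=\int K(z-z')\Big[\tr\Big(\big(\bar a(t,z')-\bar a(t,z)\big)D_v^2u(t,z')\Big)+h(t,z')-h(t,z)\Big]\,dz'.
\]
The bracket is at most $CM|z-z'|_*^\alpha$ in absolute value. Thus, by~\eqref{e.K_moments},
\[
	|\mathcal E(t,z)|\leq\rho(t):=CM(T-t)^{\frac{\alpha-n}2}.
\]

\smallskip\noindent
{\bf Step 2: the maximum principle.}
For $\eps>0$, we claim that
\[
	\Phi(t,z):=w(t,z)-\int_{-1}^t(\rho(\tau)+\eps)\,d\tau\leq0.
\]
Otherwise, $\Phi$ attains a positive maximum at some $(t_0,z_0)$ with $-1<t_0\leq t_1$. There, $\nabla_xw=0$ and $D_v^2w\leq0$. These derivatives are continuous in $t$, and $b$ is bounded and nonnegative. Hence~\eqref{e.w} gives, for a.e.\ $t<t_0$ close enough to $t_0$,
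\[
	\partial_t\Phi(t,z_0)\leq-v_0\cdot\nabla_xw(t,z_0)+\tr\big(b(t,z_0)D_v^2w(t,z_0)\big)-\eps\leq-\frac\eps2.
\]
Then $\Phi(t,z_0)>\Phi(t_0,z_0)$ for $t$ slightly less than $t_0$, a contradiction.

We let $\eps\to0$ and argue in the same way for $-w$. Since $n>2+\alpha$, this yields
\[
	|K_{s_1}*u(t_1)|\leq\int_{-1}^{t_1}\rho(\tau)\,d\tau
	\lesssim M\int_{s_1}^\infty s^{\frac{\alpha-n}2}\,ds
	\lesssim Ms_1^{\frac{2+\alpha-n}2}.
\]
This is~\eqref{e.U} with $X^\kappa$ in place of $\partial_v^\kappa$. To obtain~\eqref{e.U} itself, expand $\nabla_v=X+s\nabla_x$. Each replacement of $X$ by $s\nabla_x$ raises $n$ by two and contributes a factor $s$, which leaves the bound unchanged.

\smallskip\noindent
{\bf Step 3: the H\"older estimates.}
Fix $t$ and drop it from the notation. As $s\to0$, we have $D_v^2U\to D_v^2u$, and~\eqref{e.U} gives
\[
	|\partial_sD_v^2U|\lesssim Ms^{\frac\alpha2-1},\qquad
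	|\nabla_vD_v^2U|\lesssim Ms^{\frac{\alpha-1}2},\qquad
	|\nabla_xD_v^2U|\lesssim Ms^{\frac{\alpha-3}2}.
\]
The first bound implies $|D_v^2U(s)-D_v^2u|\lesssim Ms^{\alpha/2}$. Therefore
\[
	|D_v^2u(z)-D_v^2u(z')|\lesssim M\Big(s^{\frac\alpha2}+s^{\frac{\alpha-1}2}|v-v'|+s^{\frac{\alpha-3}2}|x-x'|\Big),
\]
and the choice $s=|z-z'|_*^2$ shows that $[D_v^2u]_\alpha\lesssim M$.

For the regularity in $x$, we use $V=U-s\partial_sU$. By~\eqref{e.K_moments} with $K=\partial_s\gamma$, we have $|s\partial_sU|\lesssim[u]_\alpha s^{\alpha/2}$, so $V\to u$ as $s\to0$. By~\eqref{e.U},
\[
	|\partial_sV|=s|\partial_s^2U|\lesssim Ms^{\frac\alpha2}
	\qquad\text{and}\qquad
	|\nabla_xV|\leq|\nabla_xU|+s|\nabla_x\partial_sU|\lesssim Ms^{\frac{\alpha-1}2}.
\]
As before, it follows that
\[
	|u(x,v)-u(x',v)|\lesssim M\Big(s^{1+\frac\alpha2}+s^{\frac{\alpha-1}2}|x-x'|\Big).
\]
Taking $s=|x-x'|^{2/3}$ gives $[u]_{C_x^{(2+\alpha)/3}}\lesssim M$ and completes the proof.
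\end{proof}

\subsection{The second step: localization}\label{s.local}

A cut-off produces only terms of lower order, which we absorb with the following inequality.

\begin{Lemma}[Interpolation]\label{l.interpolation}
If $u,D_v^2u\in\calpha(Q)$, where $Q$ is $Q_1$ or $S$, then $N(u;Q)<\infty$. When $Q=S$, we have, for every $\ell\in(0,1]$,
\[
	N(u)\lesssim\ell^\alpha[u]_{2+\alpha}+\ell^{-2}\|u\|_{L^\infty}.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{t.Schauder}]
Set
\[
	F=\|f\|_{L^\infty(Q_1)},\qquad
	A=1+[\bar a]_{\alpha,Q_1},\qquad
	H=\big(A^{1+\frac2\alpha}+[\bar c]_{\alpha,Q_1}\big)F+[g]_{\alpha,Q_1}.
\]
Thus $H$ is comparable to the right hand side of~\eqref{e.main}. The function
\[
	\omega(r)=H+A\,N(f;Q_r)
\]
is nondecreasing, and $\omega(1)<\infty$ by Lemma~\ref{l.interpolation}.

\smallskip\noindent
{\bf Step 1: the cut-off.}
Fix a smooth probability density $\varphi$ with compact support in $B_{1/8}\times B_{1/2}$, and let $m(t)=\int f(t,z)\varphi(z)\,dz$. Subtracting $m$ from $f$ will keep $\|g\|_{L^\infty}$ out of the estimate. By~\eqref{e.kfp}, $m$ is Lipschitz, with
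\be\label{e.m}
	m'(t)=\int\Big(f\,v\cdot\nabla_x\varphi+\big(\tr(\bar aD_v^2f)+\bar cf+g\big)\varphi\Big)\,dz.
\ee

Let $1/2\leq r<R\leq1$ and $\delta=R-r$. Choose a smooth $\chi:S\to[0,1]$ that equals $1$ on $Q_r$, has compact support in $Q_R$, and has derivatives up to order three bounded by $C\delta^{-3}$. We claim that $u=\chi(f-m)$ satisfies
\be\label{e.key}
	[u]_{2+\alpha}\lesssim\delta^{-3}\omega(R).
\ee

Extend $\bar a$ to $S$ by composing it with the nearest point projection onto $\overline{B_1}$ in each of $x$ and $v$. This preserves~\eqref{e.ellipticity} and the seminorm of $\bar a$. Then $u$ solves~\eqref{e.u} with
\[
	h=\chi(\bar cf+g-m')+(f-m)\big(Y\chi-\tr(\bar aD_v^2\chi)\big)-2\nabla_v\chi\cdot\bar a\nabla_vf.
\]
Each term of $h$ is a product of two factors. One is among $\chi$, $Y\chi$, $\nabla_v\chi$, and $D_v^2\chi$; it is supported in $Q_R$ and has $\|\cdot\|_\alpha\lesssim\delta^{-3}$. The other is among
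\[
	\bar cf,\qquad g-m',\qquad f-m,\qquad(f-m)\bar a,\qquad\bar a\nabla_vf,
\]
and has $\|\cdot\|_{\alpha,Q_R}\lesssim\omega(R)$. For $g-m'$ this follows from~\eqref{e.m}, since $|g-\int g\varphi\,dz|\lesssim[g]_{\alpha,Q_1}$. For the others it follows from the product rule. Hence $\|h\|_\alpha\lesssim\delta^{-3}\omega(R)$. Also,
\[
	[\bar a]_\alpha\|D_v^2u\|_{L^\infty}\lesssim\delta^{-3}A\,N(f;Q_R)\leq\delta^{-3}\omega(R).
\]
Since $u,D_v^2u\in\calpha(S)$, Proposition~\ref{p.global} now gives~\eqref{e.key}.

\smallskip\noindent
{\bf Step 2: absorption.}
We have $f=u+m$ on $Q_r$, with $|m|\leq F$ and $|u|\leq2F$. By Lemma~\ref{l.interpolation} and~\eqref{e.key},
\[
	\omega(r)\leq H+A\big(F+N(u)\big)\lesssim H+A\ell^{-2}F+A\ell^\alpha\delta^{-3}\omega(R).
\]
Let $p=6/\alpha$ and take $\ell^\alpha=\eps\delta^3/A$, with $\eps\in(0,1)$ small in terms of $d$, $\alpha$, and $\Lambda$. Since $A^{1+2/\alpha}F\leq H$, we obtain
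\[
	\omega(r)\leq2^{-p-1}\omega(R)+C(R-r)^{-p}H.
\]
Iterating this along the radii $r_k=1-2^{-k-2}$ gives, for every $k\geq1$,
\[
	\omega(3/4)\leq2^{-(p+1)k}\omega(1)+CH\sum_{i=0}^{k-1}2^{-(p+1)i}\,2^{p(i+3)}.
\]
Letting $k\to\infty$, we find $\omega(3/4)\lesssim H$.

Finally,~\eqref{e.key} with $r=1/2$ and $R=3/4$ shows that $[f]_{2+\alpha,Q_{1/2}}\lesssim H$. By~\eqref{e.kfp} and the product rule, $[Yf]_{\alpha,Q_{1/2}}\lesssim[D_v^2f]_{\alpha,Q_{1/2}}+\omega(1/2)\lesssim H$ as well. This proves~\eqref{e.main}.
\end{proof}

\subsection{Proof of the technical lemmas}\label{s.technical}

\begin{proof}[Proof of Lemma~\ref{l.kernel}]
Let $L=\partial_s-v\cdot\nabla_x-\lambda\Delta_v$. Differentiating~\eqref{e.gamma} gives
\[
	\frac{\partial_s\gamma_s}{\gamma_s}
	=-\frac{2d}s+\frac1\lambda\Big|\frac vs+\frac{3x}{s^2}\Big|^2
	=\frac{v\cdot\nabla_x\gamma_s+\lambda\Delta_v\gamma_s}{\gamma_s},
\]
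so $L\gamma=0$. The operator $L$ commutes with $\partial_s$ and $\nabla_x$. It commutes with $X$ too, because $[L,\nabla_v]=\nabla_x=[L,s\nabla_x]$. This proves~\eqref{e.K_equation}.

The function $K_s$ is a polynomial in $z$ times $\gamma_s$, hence Schwartz. If $\kappa$ or $\beta$ is nonzero, it is a sum of $z$-derivatives of Schwartz functions. If not, $\int K_s\,dz=\partial_s^j\int\gamma_s\,dz$. In both cases its integral vanishes. Lastly, $X$, $\nabla_x$, and $\partial_s$ have orders $1$, $3$, and $2$ under the dilations $(s,x,v)\mapsto(r^2s,r^3x,rv)$, so that
\[
	K_s(x,v)=s^{-2d-\frac n2}K_1(s^{-3/2}x,s^{-1/2}v).
\]
A change of variables gives the moment bound in~\eqref{e.K_moments}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.interpolation}]
Time is only a parameter here. For a function $\psi(v)$ on a unit ball, and hence also on $\R^d$, the mean value theorem gives
\be\label{e.gradient}
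	\|\nabla_v\psi\|_{L^\infty}\lesssim\|\psi\|_{L^\infty}+\|D_v^2\psi\|_{L^\infty}.
\ee
Applied to $u(x,\cdot)$, this shows that $\nabla_vu$ is bounded, and it is Lipschitz in $v$ because $D_v^2u$ is bounded. Applied to $u(x,\cdot)-u(x',\cdot)$, it controls the increments of $\nabla_vu$ in $x$. Thus
\be\label{e.N}
	N(u;Q)\lesssim\|u\|_{\alpha,Q}+\|D_v^2u\|_{\alpha,Q}<\infty.
\ee

Now let $Q=S$ and $E=\|u\|_{L^\infty}+[u]_{2+\alpha}$. For a unit vector $e$, Taylor's formula gives
\[
	|u(x,v+e)+u(x,v-e)-2u(x,v)-e\cdot D_v^2u(x,v)e|\lesssim[D_v^2u]_\alpha.
\]
Hence $\|D_v^2u\|_{L^\infty}\lesssim E$, and then $\|\nabla_vu\|_{L^\infty}\lesssim E$ by~\eqref{e.gradient}. It follows that
\[
	|u(z)-u(z')|\lesssim E\min\big\{1,|x-x'|^{\frac{2+\alpha}3}+|v-v'|\big\}\lesssim E|z-z'|_*^\alpha.
\]
So $N(u)\lesssim E$ by~\eqref{e.N}, which is the case $\ell=1$. In general, let $u_\ell(x,v)=u(\ell^3x,\ell v)$. Each term of $N$ scales by a power of $\ell$ with exponent in $[0,2]$, and therefore
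\[
	\ell^2N(u)\leq N(u_\ell)\lesssim\|u\|_{L^\infty}+\ell^{2+\alpha}[u]_{2+\alpha}.\qedhere
\]
\end{proof}

\end{document}
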